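\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\CC{\mathcal{C}[0,1]}
\def\d{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the exit time asymptotics for fractional Brownian motion in a parabolic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aurzada and Lifshits on the time at which fractional Brownian motion leaves a parabolic domain. Because the domain is convex, one application of Jensen's inequality replaces large deviation theory. No persistence estimate is needed, and the required weighted small deviation formula is proved directly.
\end{abstract}

\section{Introduction and main result}

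Let $(X,Y)$ be a fractional Brownian motion (FBM) in $\R^d\times\R$ with Hurst parameter $0<H<1$. Its $d+1$ coordinates are independent, continuous, centered Gaussian processes with covariance
$K(s,t):=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. We consider its first exit time $\tau_D$ from
$$
 D:=\{(x,y)\in\R^d\times\R : |x|^p\le a+y\},
$$
where $|\cdot|$ is the Euclidean norm, and the tail probability
$$
 P_T:=\P(\tau_D\ge T)=\P(|X(t)|^p\le a+Y(t),\ \forall t\in[0,T]).
$$

For Brownian motion, $\log P_T$ was estimated by Ba\~nuelos, DeBlassie and Smits \cite{BDS} and by Li \cite{Li03}, and its exact asymptotics was found by Lifshits and Shi \cite{LS}. Aurzada and Lifshits \cite{AL} settled the case of general $H$. Their answer involves two objects. The first is the small deviation constant (see \cite{LiLinde} and Section~\ref{sec:gen})
\begin{equation}\label{eq:const}
 \kappa_{H,d}:=\lim_{\eps\to0}-\eps^{1/H}\log\P\Big(\sup_{t\in[0,1]}|X(t)|\le\eps\Big)\in(0,\infty).
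\end{equation}
The second is the norm $\|\cdot\|_H$ of the reproducing kernel Hilbert space (RKHS) of $Y$ on $[0,1]$, taken to be infinite outside that space. For $h\in\CC$ it is given by
\begin{equation}\label{eq:dual}
 \frac{\|h\|_H^2}{2}=\sup_\ell\Big[\ell(h)-\frac{\E\ell(Y)^2}{2}\Big],
\end{equation}
where $\ell$ runs over the continuous linear functionals on $\CC$. In particular, the elements of the RKHS satisfy
\begin{equation}\label{eq:holder}
 h(0)=0,\qquad |h(t)-h(s)|\le\|h\|_H\,|t-s|^H .
\end{equation}

\begin{thm}[Aurzada and Lifshits \cite{AL}]\label{thm:main}
For $p>1$, $a>0$ and $\beta:=2H(p-1)/(2Hp+1)$, we have
$$
 \lim_{T\to\infty}T^{-\beta}\log P_T=-\kappa\in(-\infty,0),
$$
where
$$
 \kappa:=\inf_{h\ge0}\Big[\Phi(h)+\frac{\|h\|_H^2}{2}\Big],
 \qquad
 \Phi(h):=\kappa_{H,d}\int_0^1h(t)^{-1/(pH)}\d t .
$$
\end{thm}

The only earlier proof that we know of is the one in \cite{AL}. Its lower bound quotes the weighted small deviation theorem of Lifshits and Linde \cite{LL}, Molchan's persistence exponent \cite{Mol}, and a shift inequality from \cite{AD}. Its upper bound discretizes the exit event, truncates the resulting functional of $Y$, applies the Gaussian large deviation principle and Varadhan's lemma, and then removes the discretization from the variational problem.

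We quote none of these results. Apart from the definition \eqref{eq:const}, we use only classical facts about Gaussian processes, and we state them where they are needed. The main observation is that the convexity of $D$ allows us to replace the random boundary $Y$ by one deterministic function, its conditional mean given $\tau_D\ge T$. This gives a non-asymptotic upper bound that already has the form of the answer; see \eqref{eq:key}. In the lower bound we add a small drift that is steep at the origin, so that the persistence probability gives way to a probability tending to one. Both bounds then follow from a single small deviation formula with a deterministic boundary.

We prove that formula in Section~\ref{sec:small}. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bound. The scaling, the product form of the lower bound and the use of compactness of RKHS balls are taken from \cite{AL}. Section~\ref{sec:gen} collects some remarks.

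\section{Small deviations}\label{sec:small}

For $d=1$, the following formula goes back to \cite{LL}.

\begin{prop}\label{prop:small}
Let $g\in\CC$ satisfy $g(t)\ge ct^b$ for some $c>0$ and $0\le b<H$. Then
$$
 \lim_{\eps\to0}-\eps^{1/H}\log\P(|X(t)|\le\eps g(t),\ \forall t\in[0,1])
 =\kappa_{H,d}\int_0^1g(t)^{-1/H}\d t .
$$
\end{prop}

We show that, up to a negligible perturbation, $X$ consists of independent blocks. For a process $Z$ on $(0,1]$ write $\|Z\|_\infty:=\sup_{0<t\le1}|Z(t)|$ and
$$
 \rho(Z):=\lim_{\eps\to0}-\eps^{1/H}\log\P(\|Z\|_\infty\le\eps),
$$
if the limit exists. Let $\|\xi\|_2:=(\E|\xi|^2)^{1/2}$. The {\it length} of a process $S$ on an interval is the supremum of $\sum_i\|S(t_i)-S(t_{i-1})\|_2$ over finite increasing sequences in that interval. Constants $C$ may change from line to line.

\medskip
\noindent{\it Step 1: Perturbations of finite length.}

The next lemma combines Talagrand's chaining bound \cite{Tal} with Li's observation \cite{Li99} that a negligible perturbation need not be independent.

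\begin{lem}\label{lem:pert}
Let $Z$ and $Z'$ be jointly Gaussian, centered, $\R^d$-valued processes on $(0,1]$ with left-continuous paths. If $S:=Z'-Z$ has finite length and $\rho(Z)$ exists, then $\rho(Z')=\rho(Z)$.
\end{lem}

We use \v Sid\'ak's inequality \cite{Sid}: for a centered Gaussian vector $(\xi_0,\dots,\xi_m)$ and positive numbers $u_i$,
$$
 \P(|\xi_i|\le u_i,\ 0\le i\le m)\ge\P(|\xi_0|\le u_0)\,\P(|\xi_i|\le u_i,\ 1\le i\le m).
$$
It can be iterated, and the result extends to countable families by monotone limits.

\medskip
\noindent{\it Proof.}
Let $\Gamma\subset L^2$ be the set of all coordinates of all the vectors $S(t)$. For $n\ge1$ let $\Gamma_n$ be a maximal $2^{-n}$-separated subset of $\Gamma$, and let $\Gamma_0:=\{0\}$. Since the length is finite, $\Gamma$ is bounded and $\Gamma_n$ has at most $C2^n$ points. Subtract from each point of $\Gamma_n$ a nearest point of $\Gamma_{n-1}$, and let $\Delta_n$ be the set of these differences. Then $\|\xi\|_2\le C2^{-n}$ for $\xi\in\Delta_n$. For $\eta>0$ put
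$$
 A:=\{|\xi|\le\eta/(2dn^2),\ \forall\xi\in\Delta_n,\ \forall n\ge1\}.
$$
By telescoping, all variables in $\bigcup_n\Gamma_n$ have modulus at most $\eta/d$ on $A$. They are dense in $\Gamma$ and $S$ is left-continuous, so $\|S\|_\infty\le\eta$ almost surely on $A$.

Fix $1<r<1/H$. For a standard normal $N$, the function $u^r\log\P(|N|\le u)$ is bounded on $(0,\infty)$. Thus $\P(|\xi|\le u)\ge\exp(-C(\|\xi\|_2/u)^r)$ for every centered normal $\xi$. The event $\{\|Z\|_\infty\le\eps\}$ is a countable intersection of events $\{|\langle v,Z(t)\rangle|\le\eps\}$, so \v Sid\'ak's inequality gives
\begin{align*}
 \P(\|Z'\|_\infty\le\eps+\eta)&\ge\P(\{\|Z\|_\infty\le\eps\}\cap A)\\
 &\ge\P(\|Z\|_\infty\le\eps)\exp\Big(-C\eta^{-r}\sum_{n\ge1}2^n(n^22^{-n})^r\Big).
\end{align*}
The series converges because $r>1$. Take $\eta=\delta\eps$ with $\delta>0$ fixed. As $r<1/H$, the upper and lower limits in the definition of $\rho(Z')$ are at most $(1+\delta)^{1/H}$ times the corresponding ones for $Z$. Now let $\delta\to0$, and exchange $Z$ and $Z'$. \hfill$\Box$

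\medskip
\noindent{\it Step 2: The contribution of the past has finite length.}

As in \cite{LiLinde,AL}, we split the Mandelbrot--Van Ness representation \cite{MvN}. For $0\le s\le t$, write
\begin{align*}
 X(t)&=c_H\int_{-\infty}^t\big[(t-u)^{H-1/2}-(-u)_+^{H-1/2}\big]\d B(u),\\
 R_s(t)&:=c_H\int_s^t(t-u)^{H-1/2}\d B(u),
\end{align*}
where $B$ is a two-sided Brownian motion in $\R^d$, $c_H$ is a normalizing constant, and we take versions continuous in $t$. The process $R_s(s+\cdot)$ has the law of $R_0$, which is $H$-self-similar.

The difference $X(t)-R_s(t)$ is the part of the first integral over $(-\infty,s)$. The $t$-derivative of its kernel has norm $C(t-s)^{H-1}$ in $L^2(-\infty,s)$. Integrating in $t$, and using $R_s(s)=0$, we obtain
\begin{equation}\label{eq:length}
 \text{length of $X-R_s$ on $[s,t]$}\ \le Ct^H,\qquad \|X(t)-R_s(t)\|_2\le Ct^H .
\end{equation}
With $s=0$, Lemma~\ref{lem:pert} gives $\rho(R_0)=\rho(X)=\kappa_{H,d}$. In other words,
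$$
 \psi(u):=-u^{1/H}\log\P(\|R_0\|_\infty\le u)\to\kappa_{H,d}\qquad\text{as }u\to0 .
$$
Also $\psi(u)\to0$ as $u\to\infty$, since the supremum of a continuous Gaussian process has finite moments of all orders. Hence $\psi$ is bounded on $(0,\infty)$.

\medskip
\noindent{\it Step 3: Independent blocks.}

Fix $\theta\in[1/2,1)$ and let $J_k:=(\theta^k,\theta^{k-1}]$ for $k\ge1$. Put either $g_k:=\inf_{J_k}g$ for all $k$, or $g_k:=\sup_{J_k}g$ for all $k$. For $t\in J_k$ define $\tilde g(t):=g_k$ and $R(t):=R_{\theta^k}(t)$. Note that $\tilde g(t)\ge c(t/2)^b$, so $\tilde g^{-1/H}$ has an integrable majorant that does not depend on $\theta$.

The blocks of $R$ are independent. By self-similarity and dominated convergence, as $\eps\to0$,
\begin{align*}
 -\eps^{1/H}\log\P(\|R/\tilde g\|_\infty\le\eps)
 &=\sum_{k\ge1}|J_k|\,g_k^{-1/H}\,\psi\big(\eps g_k|J_k|^{-H}\big)\\
 &\to\kappa_{H,d}\int_0^1\tilde g(t)^{-1/H}\d t .
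\end{align*}
By \eqref{eq:length}, the length of $(X-R)/\tilde g$, including the jumps between blocks, is at most $C\sum_k\theta^{k(H-b)}<\infty$. By Lemma~\ref{lem:pert}, the same limit therefore holds with $X$ in place of $R$. Finally, $g$ lies between the two choices of $\tilde g$, and both converge to $g$ on $(0,1]$ as $\theta\to1$. Proposition~\ref{prop:small} follows by dominated convergence.

\section{Lower bound}\label{sec:lower}

We first rescale time to $[0,1]$. Let $q:=H+\beta/2$. Then $pH-q=pH\beta$, so that $H<q<pH$. Put $a_T:=aT^{-q}$ and $Y_T(t):=T^{-q}Y(Tt)$ for $t\in[0,1]$. The process $Y_T$ has the law of $T^{-\beta/2}Y$. For $f\in\CC$ let
$$
 F_T(f):=\P\big(|T^{H\beta}X(t)|^p\le f(t),\ \forall t\in[0,1]\big),
$$
which is nondecreasing in $f$. By independence and self-similarity,
\begin{equation}\label{eq:scale}
 \P(\tau_D\ge T\mid Y_T)=F_T(a_T+Y_T).
\end{equation}
Proposition~\ref{prop:small}, with $\eps=T^{-H\beta}$ and $g=f^{1/p}$, says that
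\begin{equation}\label{eq:F}
 \lim_{T\to\infty}T^{-\beta}\log F_T(f)=-\Phi(f)
\end{equation}
whenever $f(t)\ge ct^\gamma$ for some $c>0$ and $0\le\gamma<pH$.

Next we construct the additional drift. Fix $\gamma\in(H,q)$ and set
$$
 h_*(t):=2\gamma\int_0^1K(s,t)\,s^{\gamma-2H-1}\d s .
$$
Since $\|K(s,\cdot)\|_H=s^H$ and $\gamma>H$, the integral converges in the RKHS. Since $K(s,t)\ge\frac12\min(s,t)^{2H}$, we have $h_*(t)\ge t^\gamma$. In particular $\Phi(h_*)<\infty$, so $\kappa<\infty$. On the other hand, \eqref{eq:holder} gives $h\le\|h\|_H$ for every $h$, so
$$
 \kappa\ge\inf_{x>0}\big[\kappa_{H,d}\,x^{-1/(pH)}+x^2/2\big]>0 .
$$

Fix $\delta>0$ and consider the symmetric set
$$
 A_T:=\{f\in\CC:|f(t)|\le a_T+\delta t^\gamma,\ \forall t\in[0,1]\}.
$$
The variable $M:=\sup_{s>0}(|Y(s)|-a)/s^\gamma$ is almost surely finite. Indeed, $|Y|<a$ near zero, and $\sum_{n\ge0}2^{-n\gamma}\sup_{[0,2^n]}|Y|$ has finite mean by self-similarity. As $q>\gamma$,
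$$
 \P(Y_T\in A_T)\ge\P(M\le\delta T^{q-\gamma})\to1 .
$$

Now take any $h\ge0$ in the RKHS. If $Y_T\in h+2\delta h_*+A_T$, then $a_T+Y_T\ge h+\delta h_*$. Recall the standard consequence of the Cameron--Martin formula (see e.g.\ \cite{Lif}) that $\P(Y\in f+A)\ge e^{-\|f\|_H^2/2}\,\P(Y\in A)$ for every symmetric Borel set $A\subset\CC$. Together with \eqref{eq:scale}, it gives
$$
 P_T\ge F_T(h+\delta h_*)\,\exp\Big(-T^\beta\,\frac{\|h+2\delta h_*\|_H^2}{2}\Big)\,\P(Y_T\in A_T).
$$
By \eqref{eq:F} and $\Phi(h+\delta h_*)\le\Phi(h)$,
$$
 \liminf_{T\to\infty}T^{-\beta}\log P_T\ge-\Phi(h)-\frac{\|h+2\delta h_*\|_H^2}{2}.
$$
Letting $\delta\to0$ and optimizing over $h$, we see that the left side is at least $-\kappa$.

\section{Upper bound}\label{sec:upper}

Let $T$ be large, so that $P_T>0$. Since $\E\|Y_T\|_\infty<\infty$, the conditional mean
$$
 h_T:=\E[\,Y_T\mid\tau_D\ge T\,]
$$
is a well-defined element of $\CC$. We claim that
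\begin{equation}\label{eq:key}
 P_T\le F_T(a_T+h_T)\,\exp\Big(-T^\beta\,\frac{\|h_T\|_H^2}{2}\Big).
\end{equation}
Bounding the integral of a log-concave function by its value at a barycenter is a known device. It appears, without the exponential factor, in Milman and Pajor \cite{MP}. Csisz\'ar's non-asymptotic form of Sanov's bound for convex sets \cite{Csi} rests on the same idea.

\medskip
\noindent{\it Step 1: Jensen's inequality.}

A Gaussian measure $\mu$ on a separable Banach space is log-concave \cite{Bor}. This means that $\mu(A)\ge\mu(A_1)^s\mu(A_2)^{1-s}$ whenever $0<s<1$ and the Borel sets satisfy $A\supset sA_1+(1-s)A_2$. Since $x\mapsto|x|^p$ is convex, the inequalities $|x_1|^p\le f_1$ and $|x_2|^p\le f_2$ imply
$$
 |sx_1+(1-s)x_2|^p\le sf_1+(1-s)f_2 .
$$
Hence $G(f):=F_T(a_T+f)$ is log-concave on $\CC$. It is also upper semicontinuous, because it is monotone and $G(f+\delta)\downarrow G(f)$ as $\delta\downarrow0$.

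For each continuous linear functional $\ell$, the function $f\mapsto e^{T^\beta\ell(f)}/G(f)\in(0,\infty]$ is thus convex and lower semicontinuous, so Jensen's inequality applies to it. By \eqref{eq:scale}, conditioning on $\tau_D\ge T$ multiplies the law of $Y_T$ by the density $G/P_T$. Therefore
$$
 \frac{e^{T^\beta\ell(h_T)}}{G(h_T)}
 \le\E\Big[\frac{e^{T^\beta\ell(Y_T)}}{G(Y_T)}\,\Big|\,\tau_D\ge T\Big]
 \le\frac{\E e^{T^\beta\ell(Y_T)}}{P_T}
 =\frac{e^{T^\beta\E\ell(Y)^2/2}}{P_T}.
$$
Rearranging and optimizing over $\ell$ by means of \eqref{eq:dual} proves \eqref{eq:key}.

\medskip
\noindent{\it Step 2: Passage to the limit.}

As $F_T\le1$, inequality \eqref{eq:key} and the lower bound show that $\|h_T\|_H$ stays bounded as $T\to\infty$. By \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, every sequence of times tending to infinity has a subsequence along which $h_T$ converges uniformly to some $h$. We work along this subsequence.

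We have $h\ge0$ because $h_T\ge-a_T$, and $\|h\|_H\le\liminf\|h_T\|_H$ by \eqref{eq:dual}. For each $\delta>0$, eventually $a_T+h_T\le h+\delta$. So \eqref{eq:key} and \eqref{eq:F} give
$$
 \limsup T^{-\beta}\log P_T\le-\Phi(h+\delta)-\frac{\|h\|_H^2}{2}.
$$
As $\delta\downarrow0$, the right side tends to $-\Phi(h)-\|h\|_H^2/2\le-\kappa$ by monotone convergence. The original sequence was arbitrary, so Theorem~\ref{thm:main} is proved.

\section{Generalizations and open questions}\label{sec:gen}

\paragraph*{The optimal profile.}
The last step and the lower bound show that every limit point of $(h_T)$ attains the infimum defining $\kappa$. The functional $\Phi(h)+\|h\|_H^2/2$ is strictly convex where it is finite. Hence it has a unique minimizer $h_{\min}$, and
$$
 T^{-q}\,\E[\,Y(Tt)\mid\tau_D\ge T\,]\to h_{\min}(t)\qquad\text{uniformly in }t\in[0,1].
$$

\paragraph*{The small deviation constant.}
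Like \cite{AL}, we have treated \eqref{eq:const} as known. Li and Linde \cite{LiLinde} prove it for $d=1$. For completeness, here is their subadditivity argument for general $d$. Let $Q(t):=\P(\sup_{[0,t]}|R_0|\le1)$. Given $B$ up to time $s$, the process $R_0$ on $[s,s+t]$ is a deterministic shift of $R_s$. By log-concavity, a shift cannot increase the centered Gaussian measure of a symmetric convex set, so $Q(s+t)\le Q(s)Q(t)$. Hence $\rho(R_0)=\lim_{t\to\infty}-t^{-1}\log Q(t)$ exists in $[0,\infty]$. By Lemma~\ref{lem:pert} and \eqref{eq:length}, neither of which uses \eqref{eq:const}, so does $\rho(X)$. Comparing the Euclidean ball with cubes gives $\kappa_{H,1}\le\rho(X)\le d^{1+1/(2H)}\kappa_{H,1}$.

\paragraph*{Distinct Hurst parameters.}
Suppose that $p\ge1$ and that $Y$ has Hurst parameter $\tilde H<pH$. Set $\beta:=2(pH-\tilde H)/(2pH+1)$ and $q:=\tilde H+\beta/2$, choose $\gamma\in(\tilde H,q)$, and define $K$, $h_*$ and the RKHS norm with $\tilde H$. The proof is otherwise unchanged. This extension is stated in the last section of \cite{AL}, where $p<1$ is also allowed. For $p<1$ the domain is not convex and our upper bound does not apply.

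\paragraph*{The critical case.}
If $\tilde H=pH$, which includes the cone $p=1$, $\tilde H=H$, then $\beta=0$ and the two factors in \eqref{eq:key} no longer decay on a stretched exponential scale. The question from \cite{AL} of finding the polynomial decay exponent in this case is not addressed by our argument.

\end{document}
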